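\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calO}{\mathcal O}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[Gorenstein contractions over higher-dimensional bases]{Gorenstein contractions of multiscale differentials over higher-dimensional bases}
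\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Ranganathan and Wise predicts that the upper levels of a smoothable multiscale differential can be contracted to Gorenstein singularities. D.~Chen and Q.~Chen proved it for one-parameter degenerations and left open the case of a higher-dimensional base. In this paper, we settle that case. We show that the contraction exists if and only if an explicit Fitting ideal on the base is invertible, so that it always exists after a canonical blowup. Without the blowup, the conjecture is false in every genus at least four. Moreover, we determine all components of strata for which it is true: the hyperelliptic components, those of genus at most three, those of genus four with at most one simple zero, and four further components in genus five.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

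Fix $g\ge 1$, $n\ge 1$, and a tuple $\mu=(m_1,\ldots,m_n)$ of nonnegative integers with sum $2g-2$. The stratum $\calH(\mu)$ parameterizes holomorphic differentials on compact Riemann surfaces of genus $g$ that vanish to order $m_k$ at the $k$th of $n$ distinct marked points. Its connected components were classified in \cite{KZ03}, and its degenerations are described by multiscale differentials \cite{BCGGM18,BCGGM}. These live on nodal curves whose components are arranged in levels, according to the speed at which the differential tends to zero.

Ranganathan and Wise conjectured that the part of a smoothable multiscale differential above a given level can be contracted to Gorenstein singularities, at which the differential on that level generates the dualizing sheaf (see \cite[Conjecture 5.1]{BB23}). D.~Chen and Q.~Chen \cite{CC26} proved this for one-parameter degenerations, together with the converse that such contractions force smoothability. The converse concerns a single fiber. The contractions themselves, however, are needed over higher-dimensional bases if they are to define morphisms between moduli spaces. In that setting they were constructed in genus one in \cite{RSPW19} (see also \cite{Boz21,N25}) and for hyperelliptic admissible covers in \cite{BB23}, and there is a related construction in genus two in \cite{BC23}. The general case was posed in \cite[Remark 3.8]{CC26}. In this paper, we resolve it.

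We begin by describing the families under consideration. Let $(B,b)$ be a germ of a reduced complex space, which we shrink freely. Let $\pi\colon\calC\to B$ be a proper flat family of connected nodal curves, with disjoint sections $z_1,\ldots,z_n$ through smooth points and a section $\omega$ of $\omega_{\calC/B}$. Assume that the locus $B^\circ$ of smooth fibers is dense and that these fibers belong to $\calH(\mu)$. Suppose that the components of the central fiber $X=\calC_b$ are distributed over levels $0,-1,\ldots,-L$, and write $X_j$, $X_{>j}$, $X_{\le j}$ for the corresponding subcurves. A node is \emph{vertical} if it joins different levels. Suppose also that we are given nonzerodivisors $\theta_{-1},\ldots,\theta_{-L}\in\calO_{B,b}$ vanishing at $b$, and put
$$\eta_j=\omega/(\theta_{-1}\cdots\theta_j).$$
We call these data a \emph{smoothing family} if the following conditions hold.
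\begin{enumerate}
\item[(F1)] At each point of $X_j$ other than a vertical node, $\eta_j$ generates $\omega_{\calC/B}(-\sum m_kz_k)$.
\item[(F2)] Each vertical node $e$ joins two adjacent levels $j+1$ and $j$. It has a local equation $uv=f_e$, with $u$ a coordinate on the upper branch, such that $f_e^{\kappa_e}=\theta_j$ for an integer $\kappa_e\ge1$ and $\eta_{j+1}$ is a unit times $u^{\kappa_e}du/u$. Thus $\eta_j$ is a unit times $v^{-\kappa_e}dv/v$.
\item[(F3)] Each component of $X$ contains a marked point or meets a lower level.
\end{enumerate}
A level $i$ is \emph{admissible} if no marked point lies above it.

These conditions record the local form of a family of multiscale differentials after the semistable modification of \cite{CC26}, which subdivides the long edges and pushes the marked points down along rational chains. They hold for the one-parameter families of \cite{CC26}. They also hold for the universal families over the charts of the moduli space in \cite{BCGGM}, once we adjoin roots of the level parameters and perform this modification. Families over nonreduced bases, or lying in the boundary, arise from such families by pullback.

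For an admissible level $i$, let $E_i\subset\calC$ be the effective Cartier divisor with the following local equations: $\theta_{j-1}\cdots\theta_i$ on $X_j$ away from the vertical nodes, for $j>i$; $v^{\kappa_e}\theta_{j-1}\cdots\theta_i$ at a node between the levels $j+1$ and $j\ge i$; and $1$ elsewhere. Its support $|E_i|$ meets every fiber in a union of components, and it meets $X$ in $X_{>i}$. The form $\eta_i$ generates $\omega_{\calC/B}(E_i)$ near $|E_i|$. A \emph{contraction at level $i$} is a surjective $B$-morphism $\sigma\colon\calC\to\calC'$ onto a proper flat family of reduced curves, such that $\Sigma=\sigma(|E_i|)$ is finite over $B$ and $\sigma$ maps $\calC\setminus|E_i|$ isomorphically onto $\calC'\setminus\Sigma$. In this language, the conjecture reads as follows.

\begin{conjecture}
\label{conj}
A smoothing family over a normal base has a contraction $\sigma\colon\calC\to\calC'$ at every admissible level $i$, with the following property:
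\begin{enumerate}
\item[(G)] The fibers of $\calC'$ are Gorenstein, $\eta_i$ descends to a generator of $\omega_{\calC'/B}$ along $\Sigma$, and $\sigma^*\omega_{\calC'/B}=\omega_{\calC/B}(E_i)$.
\end{enumerate}
\end{conjecture}

Our first result identifies the obstruction. Consider the zeroth Fitting ideal
$$\calI_i=\Fitt_0\big(R^1\pi_*\calO_{E_i}\big)\subset\calO_B.$$

\begin{theorem}
\label{thm:criterion}
Let $\calC\to B$ be a smoothing family and let $i$ be an admissible level. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] A contraction at level $i$ exists.
\item[\rm(b)] The ideal $\calI_i$ is invertible.
\end{enumerate}
If $B$ is normal, they are also equivalent to:
\begin{enumerate}
\item[\rm(c)] The contracted central fiber $X\to X'$ is the same for all arcs $(\Delta,0)\to(B,b)$ that send $\Delta\setminus0$ into $B^\circ$.
\end{enumerate}
The contraction is unique, and it satisfies {\rm(G)}, as does any base change of it.

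In particular, a contraction satisfying {\rm(G)} always exists over the blowup of $B$ along $\calI_i$, and every modification of $B$ over which a contraction exists factors through this blowup.
\end{theorem}

If $B$ is normal, the blowup is an isomorphism in codimension one. If $B$ is a disc, we recover the contraction theorem of \cite{CC26}. Our second result determines exactly when no blowup is needed.

\begin{theorem}
\label{thm:classification}
Let $\calH$ be a connected component of $\calH(\mu)$. Conjecture~\ref{conj} holds for all smoothing families with general fiber in $\calH$ if and only if, after the marked points of order zero are forgotten, $\calH$ is one of the following:
\begin{enumerate}
\item[\rm(i)] a hyperelliptic component $\calH(2g-2)^{\rm hyp}$ or $\calH(g-1,g-1)^{\rm hyp}$;
\item[\rm(ii)] a component of genus at most three;
\item[\rm(iii)] a component of genus four with at most one simple zero;
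\item[\rm(iv)] $\calH(8)^{\even}$, $\calH(8)^{\odd}$, $\calH(6,2)^{\odd}$, or $\calH(5,3)$.
\end{enumerate}
For every other component, the conjecture fails for a family with two levels over a smooth base.
\end{theorem}

The first failure occurs in $\calH(4,1,1)$, along the hyperelliptic locus. In Example~\ref{ex:411}, we exhibit two degenerations to the same multiscale differential that contract to nonisomorphic singularities. This answers in the negative the question of independence of direction raised in \cite[Remark 3.8]{CC26}.

The list in Theorem~\ref{thm:classification} is close to that of the nonvarying strata, which were found in \cite{CM12,YZ13} and recently shown to be complete in \cite{C26}. Chen and Yu \cite{CY25} attach a graded Gorenstein singularity to each differential, and by \cite{CY25,C26} this singularity is constant on a component exactly when the component is nonvarying. Variation of the singularity does not in itself prevent a flat contraction. Indeed, our list consists of the nonvarying components together with two varying ones, $\calH(1,1,1,1)$ and $\calH(2,2,2)^{\even}$. The obstruction is rather a jump in the dimensions of the filtration used in \cite{CY25}. To prove the positive half of the theorem, we have to exclude such jumps on singular Gorenstein curves as well as on smooth ones.

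Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. Its proof extends the base change approach of \cite[Section 3.7]{RSPW19}, and the statement is analogous to the criterion for blowing down a family of resolutions of surface singularities \cite{Wa76}. In Section~\ref{sec:level}, we compute $\calI_i$ one level at a time, using the modification differentials and plumbing of \cite{BCGGM18,BCGGM}. Theorem~\ref{thm:classification} is proved in Section~\ref{sec:classification}, and Section~\ref{sec:ex-rem} contains examples and remarks.

\section{Proof of the Contraction Criterion}
\label{sec:criterion}

We need two lemmas. The first replaces the nonreduced space $E_i$ by a line bundle on $\calC$.

\begin{lemma}
\label{lem:vanishing}
Let $\pi\colon\calC\to(B,b)$ be a proper flat family of connected nodal curves, and let $E$ be an effective Cartier divisor. Let $H\ne0$ be a sum of disjoint sections through smooth points, disjoint from $E$. Assume that $\omega_{\calC/B}(E)$ has degree zero on each component of $X=\calC_b$ that misses $H$. Then for all large $N$, restriction to $E$ gives an isomorphism of stalks
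$$\big(R^1\pi_*\calO(NH)\big)_b\xrightarrow{\ \sim\ }\big(R^1\pi_*\calO_E\big)_b.$$
\end{lemma}

\begin{proof}
For large $N$, the bundle $\omega_{\calC/B}(E-NH)$ has negative degree on the components of $X$ that meet $H$ and degree zero on the others. As $X$ is connected, it has no nonzero section on $X$. By Serre duality, $H^1(X,\calO(NH-E))=0$, so $R^1\pi_*\calO(NH-E)$ vanishes at $b$. Now use the sequence $0\to\calO(NH-E)\to\calO(NH)\to\calO_E\to0$.
\end{proof}

\begin{lemma}
\label{lem:depth}
Let $\calC'\to B$ be a flat projective family of reduced curves. Let $\Sigma\subset\calC'$ be a closed analytic subset that is finite over $B$ and lies over the zero set of a nonzerodivisor $\tau\in\calO_B$. Then local sections of $\calO_{\calC'}$ and of $\omega_{\calC'/B}$ extend uniquely across $\Sigma$.
\end{lemma}

\begin{proof}
Let $\calF$ be one of these two sheaves. Since the fibers are Cohen--Macaulay, $\calF$ is flat over $B$, commutes with base change, and is torsion-free on each fiber. At a point of $\Sigma$, choose a function $\phi$ that vanishes on $\Sigma$ and is a nonzerodivisor on the fiber. Then $\phi$ is a nonzerodivisor on $\calF$, and $\calF/\phi\calF$ is flat over $B$. Hence $(\phi,\tau)$ is an $\calF$-regular sequence in the ideal of $\Sigma$. Sections of a coherent sheaf of depth at least two along $\Sigma$ extend uniquely across $\Sigma$ \cite[Chapter II, Theorem 3.6]{BS76}.
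\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $E=E_i$ and $\calI=\calI_i$. The divisor $E$ lies over the zero set of $\tau=\theta_{-1}\cdots\theta_i$, which is disjoint from $B^\circ$. Let $H$ be a sum of sections through general points of $X_{\le i}$, one on each component. Then Lemma~\ref{lem:vanishing} applies.

We claim that $H$ meets every component $W\not\subset|E|$ of a nearby fiber $\calC_y$. Among the components of $X$ to which $W$ specializes, take a lowest one, at level $j$. Suppose that $j>i$. By (F3) this component has a node $e$ leading down. Since $W\not\subset|E|$, we have $\theta_{j-1}(y)\ne0$, so $e$ is smoothed in $\calC_y$. Then $W$ also specializes to a component at level $j-1$, a contradiction. Thus $j\le i$, which proves the claim.

For large $N$, let $d\colon K^0\to K^1$ be a complex of finite free $\calO_{B,b}$-modules that computes the cohomology of $\calO(NH)$ after any base change. By Lemma~\ref{lem:vanishing}, $d$ is surjective over $B^\circ$ and $\calI$ is generated by its maximal minors. In particular, the formation of $\calI$ commutes with pullback of smoothing families. We next observe that
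\begin{equation}
\label{eq:summand}
\calI\text{ is invertible}\iff \ker d=\big(\pi_*\calO(NH)\big)_b\text{ is a direct summand of }K^0.
\end{equation}
This is a well-known argument (cf.\ \cite{L69}). If $\calI$ is invertible, it is generated by a single minor, which is a nonzerodivisor. By Cramer's rule, the columns of this minor form a basis of the image of $d$, so $\ker d$ is a summand. Conversely, the restriction of $d$ to a complement of $\ker d$ is injective and generically surjective. It is therefore a square matrix, whose determinant is a nonzerodivisor generating $\calI$.

\smallskip
\emph{Uniqueness, and {\rm(a)} implies {\rm(b)}.} Let $\sigma$ be a contraction. The image of $H$ is relatively ample on $\calC'$. Since $E$ is Cartier, a function on $\calC$ is determined by its restriction to $\calC\setminus|E|$. Lemma~\ref{lem:depth} then gives $\sigma_*\calO_\calC=\calO_{\calC'}$. Hence the fibers of $\sigma$ over $\Sigma$ are the connected components of the curves $|E|\cap\calC_y$, and $\calC'$ is the corresponding quotient ringed space. This proves uniqueness.

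For large $N$, the sheaf $\pi_*\calO(NH)$ is the direct image of $\calO_{\calC'}(NH)$. It is therefore free, with fiber $H^0(X',\calO(NH))$, where $X'=\calC'_b$. Because $X'$ is reduced, this space injects into $H^0(X,\calO(NH))\subset K^0\otimes\bbC(b)$. So $\ker d$ is a summand, and \eqref{eq:summand} gives (b).

\smallskip
\emph{{\rm(b)} implies {\rm(a)}.} Fix a large $N$. By Lemma~\ref{lem:vanishing}, the map $R^1\pi_*\calO((N-1)H)\to R^1\pi_*\calO(NH)$ is an isomorphism. Hence $\pi_*\calO(NH)$ surjects onto $\pi_*\calO_H(NH)$, and $\calO(NH)$ is relatively base point free. Let $\sigma\colon\calC\to\calC'$ be the Stein factorization of the morphism that it defines, so that
$$\calC'=\Proj\bigoplus_{k\ge0}\pi_*\calO(kNH).$$
By the claim above, $\sigma$ contracts exactly the fiber components in $|E|$, and it is an isomorphism elsewhere. By \eqref{eq:summand}, each graded piece is free at $b$, and its fiber injects into $H^0(X,\calO(kNH))$. Thus $\calC'$ is flat over $B$, and $X'$ is the $\Proj$ of a subring of the reduced ring $\bigoplus_kH^0(X,\calO(kNH))$. So $X'$ is reduced, and so are the nearby fibers.

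\smallskip
\emph{Property {\rm(G)}.} We argue as in \cite{CC26}, with Lemma~\ref{lem:depth} in place of normality. For a small neighborhood $U'$ of $\Sigma$, the form $\eta_i$ defines an isomorphism $\calO_{\calC'}\to\omega_{\calC'/B}$ on $U'\setminus\Sigma$. By Lemma~\ref{lem:depth}, it extends to an isomorphism on $U'$. Hence $\omega_{\calC'/B}$ is a line bundle, generated by $\eta_i$ along $\Sigma$. The bundles $\sigma^*\omega_{\calC'/B}$ and $\omega_{\calC/B}(E)$ agree off $|E|$, and both are generated by $\eta_i$ near $|E|$, so they are equal. These properties are preserved by base change.

\smallskip
\emph{The blowup, and condition {\rm(c)}.} Let $B'\to B$ be the blowup of $\calI$. At each point over $b$, the pullback of $\calC$ is a smoothing family with invertible Fitting ideal. The resulting local contractions glue by uniqueness. The last assertion of the theorem now follows from the universal property of the blowup.

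Condition (b) always holds over a disc, so (c) is meaningful, and (a) implies (c) by uniqueness. Suppose that $B$ is normal and that (c) holds. The maximal minors of $d$ are the Pl\"ucker coordinates of $\ker d(y)$ for $y\in B^\circ$. Hence $B'$ is the closure of the graph of the map $y\mapsto\ker d(y)$ to the Grassmannian. Each point of $B'$ over $b$ is a limit along an arc as in (c), and for large $N$ this limit is $H^0(X',\calO(NH))$. So $B'$ has only one point over $b$. Then $B'\to B$ is finite and bimeromorphic, hence an isomorphism, and (b) holds.
\end{proof}

\section{Contracting One Level at a Time}
\label{sec:level}

Throughout this section, $B$ is normal, $i<0$ is an admissible level, and $\theta=\theta_i$. We fix a connected component $Y$ of $X_{>i}$, of arithmetic genus $h$, and let $e$ range over the nodes joining $Y$ to $X_i$. Our aim is to complete a neighborhood of $Y$ to a family of differentials of genus $h$.

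Let $U$ be a neighborhood of $Y$ in $\calC$ bounded by small circles $|v|=\varepsilon$ at the nodes $e$. Attaching the discs $\{|v|\ge\varepsilon\}\cup\{\infty\}$ to $U$ gives a proper family $\calY\to B$ of connected nodal curves, with sections $\infty_e$. The first step is to remove the periods of $\eta_i$ around these circles. The following is a variant of the normal forms in \cite{BCGGM18,BCGGM}.

\begin{lemma}
\label{lem:normal}
There are a section $\xi$ of $\omega_{\calC/B}$ near $Y$ and functions $r_e\in\calO_{B,b}$ with the following property. For $|c|\le1$, the form $\eta^c=\eta_i-(1-c)\xi$ generates $\omega_{\calC/B}(E_i)$ along $Y$, and at each node $e$ there are coordinates $u_{e,c},v_{e,c}$, holomorphic in $c$, such that
$$u_{e,c}v_{e,c}=f_e\qquad\text{and}\qquad\eta^c=\big(-v_{e,c}^{-\kappa_e}+c\,r_e\big)\frac{dv_{e,c}}{v_{e,c}}.$$
\end{lemma}

\begin{proof}
Let $2\pi\sqrt{-1}\,r_e$ be the integral of $\eta_i$ over the circle $|v|=\varepsilon$ at $e$. Stokes' theorem on the smooth fibers gives $\sum r_e=0$. Hence $\omega_{\calY/B}(\sum\infty_e)$ has a section with residue $-r_e$ at each $\infty_e$. Let $\xi$ be its restriction to $U$. As a section of $\omega_{\calC/B}(E_i)$, it vanishes at the points of $Y$, so $\eta^c$ is a generator there.

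Fix $e$ and put $\kappa=\kappa_e$. Write $\eta^c=-\Phi\,v^{-\kappa}dv/v$, where $\Phi$ is a unit whose value $\Phi_0$ at the node does not depend on $c$. Expand $\Phi=\sum_{k\ge0}a_ku^k+\sum_{k>0}b_kv^k$, with coefficients depending on $B$ and $c$. Comparing periods gives $b_\kappa=-cr_e$, and integrating the other terms gives
$$\eta^c=\frac1\kappa\,d(\Psi v^{-\kappa})+cr_e\frac{dv}{v},\qquad \Psi=\sum_{k\ge0}\frac{\kappa a_k}{\kappa+k}u^k+\sum_{0<k\ne\kappa}\frac{\kappa b_k}{\kappa-k}v^k.$$
The coordinates $u_{e,c}=u\exp(\psi)$ and $v_{e,c}=v\exp(-\psi)$ have the required property provided that
$$\exp(\kappa\psi)-\kappa cr_ev^\kappa\psi=\Psi.$$
At the node, this equation reads $\exp(\kappa\psi)=\Phi_0$ for every $c$. The implicit function theorem therefore gives a solution $\psi$ near the node, uniformly for $|c|\le1$.
\end{proof}

From now on we use the coordinates $u_e=u_{e,0}$ and $v_e=v_{e,0}$, and we define $U$ and $\calY$ by means of them. The form $\zeta=\theta\eta^0=\eta_{i+1}-\theta\xi$ equals $u_e^{\kappa_e}du_e/u_e$ near $e$.

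Assume that the contraction $\sigma_{i+1}$ at level $i+1$ exists; for $i=-1$ it is the identity. It is an isomorphism near the nodes $e$. In $\sigma_{i+1}(U)$, replace each neck $\{u_ev_e=f_e,\ |u_e|,|v_e|\le\varepsilon\}$ by the product $\{|u_e|\le\varepsilon\}\times B$. We obtain a proper flat family
$$\calZ\longrightarrow B$$
of reduced connected Gorenstein curves $Z_y$, with disjoint sections $p_e=\{u_e=0\}$ through smooth points. By (G), the form $\zeta$ descends to a section of $\omega_{\calZ/B}$ with divisor $\sum(\kappa_e-1)p_e$. There is a morphism $\rho\colon\calY\to\calZ$, given by $\sigma_{i+1}$ away from the necks and by $u_e=f_e/v_e$ on the necks and the attached discs. It is an isomorphism over $B^\circ$, so the curves $Z_y$ have arithmetic genus $h$. For $s\ge0$, put
$$D_s=\sum_e\lfloor s\kappa_e\rfloor\,p_e.$$
Let $J_Y\subset B$ be the analytic subset on which $h^0(Z_y,D_s)$ exceeds its generic value for some $0<s<1$.

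Near $b$, the divisor $E_i$ is a disjoint union of divisors $E_Y$, one for each $Y$. Hence $\calI_i$ is the product of the ideals $\calI_Y=\Fitt_0(R^1\pi_*\calO_{E_Y})$, and it is invertible if and only if each $\calI_Y$ is.

\begin{proposition}
\label{prop:ideal}
Assume that the contraction at level $i+1$ exists. Then $\calI_Y$ is the product of an invertible ideal and an ideal with zero set $J_Y\cap\{\theta=0\}$. Consequently:
\begin{enumerate}
\item[\rm(1)] If $b\notin J_Y$ for every $Y$, then the contraction at level $i$ exists.
\item[\rm(2)] If for some $Y$ we have $b\in J_Y$, and $J_Y$ contains no irreducible component of $\{\theta=0\}$, then it does not exist.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_\calY$ and $M_\calZ$ be the first direct images of $\calO_\calY$ and $\calO_\calZ$. Both are free of rank $h$. Apply Lemma~\ref{lem:vanishing} to $\calY$, the divisor $E_Y$, and $H=\sum\infty_e$. It shows that $R^1\pi_*\calO_{E_Y}$ is the quotient of $M_\calY$ by the classes of the principal parts $v_e^k$ at $\infty_e$, for $1\le k\le N$ and $N$ large.

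Let $\lambda_{e,k}\in M_\calZ$ be the class of the principal part $u_e^{-k}$ at $p_e$. The map $\rho^*\colon M_\calZ\to M_\calY$ is an isomorphism over $B^\circ$. It sends $f_e^k\lambda_{e,k}$ to the class of $v_e^k$, as one checks over $B^\circ$. For a set $S$ of $h$ pairs $(e,k)$, let $\Delta_S\in\calO_B$ be the determinant of the corresponding classes $\lambda_{e,k}$, and put
$$f_S=\prod_{(e,k)\in S}f_e^k,\qquad \wt S=\sum_{(e,k)\in S}\frac{k}{\kappa_e}.$$
Then
\begin{equation}
\label{eq:minors}
\calI_Y=\det(\rho^*)\cdot\big(f_S\Delta_S\big)_S.
\end{equation}

We determine the least weight of a set $S$ with $\Delta_S(y)\ne0$. The classes $\lambda_{e,k}(y)$ with $k/\kappa_e\le s$ span a subspace of codimension $h^1(Z_y,D_s)$ in $H^1(Z_y,\calO)$. This codimension is zero for $s\ge1$, since $\omega_{Z_y}(-D_1)\cong\calO(-\sum p_e)$. Thus every basis $S$ has at least $h^1(Z_y,D_s)$ elements with $k/\kappa_e>s$. A basis chosen greedily, in increasing order of $k/\kappa_e$, attains equality for all $s$. The least weight is therefore
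$$w(y)=\int_0^1h^1(Z_y,D_s)\,ds.$$
Let $w_0$ be the generic value of $w$. By semicontinuity, $w\ge w_0$ everywhere and $J_Y=\{w>w_0\}$. In particular, $\Delta_S=0$ whenever $\wt S<w_0$.

Choose $S_0$ of weight $w_0$, and let $\ell$ be a common multiple of the $\kappa_e$. If $\wt S\ge w_0$, then
$$(f_S/f_{S_0})^\ell=\theta^{\ell(\wt S-w_0)}.$$
Since $B$ is normal, $f_S/f_{S_0}$ is holomorphic. It is a unit if $\wt S=w_0$, and otherwise it vanishes exactly on $\{\theta=0\}$. By \eqref{eq:minors}, $\calI_Y$ is $\det(\rho^*)f_{S_0}$ times the ideal generated by the functions $(f_S/f_{S_0})\Delta_S$. These have no common zero where $\theta\ne0$. At a point $y$ with $\theta(y)=0$, they all vanish if and only if $w(y)>w_0$. This proves the first assertion.

Statement (1) now follows from Theorem~\ref{thm:criterion}. So does (2), since the zero set of an invertible ideal cannot be nonempty of codimension at least two.
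\end{proof}

It remains to see which strata can contain the curves $Z_y$. Let $\calH$ be a component of $\calH(\mu)$. We say that a component $\calH'$ of a stratum $\calH(\nu)$ is a \emph{top} of $\calH$ if there is a smoothing family over a disc, with general fiber in $\calH$, of the following kind. It has two levels, all nodes are vertical, the level $-1$ is admissible, and the top level is a smooth connected curve $Z$ such that $(Z,\eta_0)$, marked at its nodes, lies in $\calH'$. Thus $\nu=(\kappa_e-1)_e$.

\begin{lemma}
\label{lem:top}
If the general fiber of $\calC$ lies in $\calH$, then $(Z_y,\zeta)$ lies in a top of $\calH$ for all $y\in B^\circ$ near $b$.
\end{lemma}

\begin{proof}
Fix $y$, and let $\ell$ be a common multiple of the $\kappa_e$. For $|q|\le1$, put $c=q^\ell$. Consider the part of $\calC_y$ near $Y$ bounded by the circles $|u_{e,c}|=\varepsilon$, and the part on the other side of the necks bounded by the circles $|v_{e,1}|=\varepsilon$. Join them by the new necks
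$$u_{e,c}\,v_{e,1}=q^{\ell/\kappa_e}f_e(y).$$
Put the form $\theta(y)\eta^c$ on the first part and $c\,\theta(y)\eta_i$ on the second. By Lemma~\ref{lem:normal}, both extend over each neck as
$$\big(1-r_ev_{e,1}^{\kappa_e}\big)\,u_{e,c}^{\kappa_e}\frac{du_{e,c}}{u_{e,c}}.$$
For small $\varepsilon$, no new zeros appear. At $q=1$ we recover $\calC_y$, with a nonzero multiple of $\omega$. Hence the fibers over $q\ne0$ lie in $\calH$. Near $q=0$, this is a smoothing family with two levels and top level $(Z_y,\zeta)$. Condition (F3) holds because in $X$ one can descend from each node $e$ to a marked point.
\end{proof}

\section{Proof of the Classification}
\label{sec:classification}

We call a component \emph{listed} if it occurs in Theorem~\ref{thm:classification}. We use the following form of the classification in \cite{KZ03}. For $g\ge4$, a stratum has exactly two nonhyperelliptic components if all $m_k$ are even, and they are distinguished by spin parity. Otherwise it has exactly one. Marked points of order zero do not affect the components. Nor does the labeling of the zeros matter for us, as the conjecture is invariant under relabeling.

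Consider a family as in the definition of a top, and let $h$ be the genus of $Z$. If a lower component $W$ has genus $g_W$ and contains $n_W$ nodes, put $\delta_W=g_W+n_W-1\ge0$. Computing the degree of $\eta_{-1}$ on $W$ and the arithmetic genus of the central fiber gives
\begin{equation}
\label{eq:degree}
\sum_{z_k\in W}m_k=\sum_{e\in W}(\kappa_e-1)+2\delta_W,\qquad g=h+\sum_W\delta_W.
\end{equation}

\begin{lemma}
\label{lem:closed}
A top of genus at least two of a hyperelliptic component is a hyperelliptic component. Every top of a listed component is listed.
\end{lemma}

\begin{proof}
Let $\calH$ be hyperelliptic and let $h\ge2$. Forget the marked points of order zero and pass to the stable model, with central fiber $\overline X$. By \eqref{eq:degree}, a component $W$ without a zero of positive order is rational and has a single node, with $\kappa_e=1$. Hence $Z$ embeds in $\overline X$. Each zero of $\eta_0$ is either a marked point of $\overline X$ or a node leading to a component $W$ that contains a marked point.

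The hyperelliptic involution extends to the stable model. The quotient $T$ of $\overline X$ is a tree of rational curves, in which the one or two marked points have a single image $z$. Since $h>0$, the curve $Z$ is a double cover of a component $T_0\subset T$. Each $W$ as above maps to a subcurve through $z$ different from $T_0$. As $T$ is a tree, all zeros of $\eta_0$ map to one point of $T_0$, namely the point nearest to $z$. So the divisor of $\eta_0$ is $h-1$ times a fiber of $Z\to T_0$. This proves the first assertion.

For the second, we may assume that $\calH$ is not hyperelliptic and that $h\ge4$. Suppose first that $h=g$. Then all $\delta_W$ vanish, so $\nu$ is obtained by adding up groups of entries of $\mu$. This creates no new simple zeros, which settles $g=4$. For $g=5$, either the positive part of $\nu$ is $(8)$, and all components of $\calH(8)$ are listed, or no two zeros of positive order are merged. In the latter case, forgetting the markings of order zero and contracting the rational tails shows that $Z$ lies in the same component as the general fiber.

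Suppose finally that $g=5$ and $h=4$. Then one component $W_0$ has $\delta_{W_0}=1$, and the others have $\delta_W=0$. Since $\mu$ has no entry $1$, every node with $\kappa_e=2$ lies on $W_0$. If there were two such nodes, they would be the only nodes of $W_0$, and the zeros on $W_0$ would have total order $4$ by \eqref{eq:degree}. This is impossible for the signatures $(8)$, $(6,2)$, and $(5,3)$.
\end{proof}

We now turn to jumping. Let $Z$ be a reduced connected Gorenstein curve of arithmetic genus $h$, and let $\zeta$ be a section of $\omega_Z$ with divisor $\sum(\kappa_e-1)p_e$, where the $p_e$ are distinct smooth points. Choose local coordinates with $\zeta=u_e^{\kappa_e}du_e/u_e$. For $0<s<1$, let $V_s$ be the space of tuples $(a_e)$ with $a_e=0$ whenever $s\kappa_e\notin\mathbb Z$. Let $A_s\subset V_s$ be the image of $H^0(Z,D_s)$ under the map that records the coefficients of $u_e^{-s\kappa_e}$. Put $d_s=\dim A_s$, so that
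$$h^0(Z,D_s)=1+\sum_{0<s'\le s}d_{s'}.$$
Points with $\kappa_e=1$ play no role here. Two constraints hold.

First, apply the residue theorem to a product of functions times $\zeta$. If $s_1+\cdots+s_k=1$ and $a^{(j)}\in A_{s_j}$, we obtain
\begin{equation}
\label{eq:residue}
\sum_ea^{(1)}_e\cdots a^{(k)}_e=0.
\end{equation}
Second, $\omega_Z(-D_s)\cong\calO(D_{1-s-\epsilon})$ for small $\epsilon>0$, so Riemann--Roch gives
\begin{equation}
\label{eq:duality}
d_s+d_{1-s}=\dim V_s.
\end{equation}
In particular, the numbers $d_s$ with $s<1/2$ determine all $h^0(Z,D_s)$.

In the next two statements, $\calZ\to\Delta$ is a proper flat family of such curves $(Z_t,\zeta,p_e)$ over a small disc, and $\nu=(\kappa_e-1)_e$.

\begin{lemma}
\label{lem:rigid}
Suppose that $h\ge2$ and that the divisor of $\zeta$ is $(h-1)G$, where $G=2p_1$ or $G=p_1+p_2$. Then $h^0(Z_t,G)$ is independent of $t$, and it equals $1$ or $2$.
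\end{lemma}

\begin{proof}
If a function $\phi$ had a simple pole at $p_e$ and no other pole, then $\phi^{\kappa_e}\zeta$ would violate the residue theorem. Hence $h^0(Z_t,G)\le2$. By semicontinuity, it suffices to show that a nonconstant $x\in H^0(Z_0,G)$ extends to the family. By Riemann--Roch, $h^0(Z_0,\omega_{Z_0}(-G))=h-1$, so the forms $x^j\zeta$ with $0\le j\le h-2$ are a basis of this space.

Suppose that $x$ has been lifted to a section $x_k$ modulo $t^k$, where $k\ge1$. Let $o\in H^1(Z_0,G)$ be the obstruction to lifting $x_k$ modulo $t^{k+1}$. For $0\le j\le h-2$, the form $x_k^{j+1}\zeta$ is a section of the dualizing sheaf modulo $t^k$. By the Leibniz rule, the obstruction to lifting it is
$$(j+1)\,x^j\zeta\cdot o\in H^1(Z_0,\omega_{Z_0}).$$
This class vanishes, because the direct image of $\omega_{\calZ/\Delta}$ is locally free and commutes with base change. Serre duality now gives $o=0$. Thus $x$ lifts to all orders, and the theorem on formal functions completes the proof.
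\end{proof}

\begin{proposition}
\label{prop:nojump}
If $(Z_t,\zeta)$ lies in a listed component $\calH'$ for $t\ne0$, then $h^0(Z_t,D_s)$ is independent of $t\in\Delta$ for every $0<s<1$.
\end{proposition}

\begin{proof}
For $h=1$ there is nothing to prove. Suppose that $\calH'$ is hyperelliptic. By Lemma~\ref{lem:rigid}, every fiber carries a function $x$ with polar divisor $G$. If $G=2p_1$, the powers of $x$ give $d_{2j/(2h-1)}=1$ for $0<j<h$. If $G=p_1+p_2$, they give $d_{j/h}\ge1$ for $0<j<h$. In both cases \eqref{eq:duality} then determines all $d_s$.

Now let $\calH'$ be nonhyperelliptic. By \eqref{eq:residue}, the subspace $A_{1/k}$ lies in the Fermat cone $\sum a_e^k=0$. For $k\ge3$, this gives $d_{1/k}=0$ if $\dim V_{1/k}=1$, and $d_{1/k}\le1$ if $\dim V_{1/k}\le3$. Moreover, if the positive part of $\nu$ is $(6)$ or $(6,2)$, then \eqref{eq:residue} for $\frac27+\frac27+\frac37=1$ shows that $d_{2/7}$ and $d_{3/7}$ are not both nonzero. On every fiber, the numbers $d_s$ with $s<1/2$ therefore vanish, apart from those in the following table.
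\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
positive part of $\nu$ & possibly nonzero $d_s$ with $s<1/2$\\\hline
$(3,1)$, $(2,1,1)$, $(1,1,1,1)$, $(5,1)$, $(3,2,1)$, $(5,3)$ & none\\
$(4)$, $(4,2)$ & $d_{2/5}\le1$\\
$(2,2)$, $(2,2,2)$ & $d_{1/3}\le1$\\
$(3,3)$ & $d_{1/4}\le1$\\
$(6)$, $(6,2)$ & $d_{2/7}+d_{3/7}\le1$\\
$(8)$ & $d_{2/9}\le1$, $d_{4/9}\le1$
\end{tabular}
\end{center}
Since $\calH'$ is not hyperelliptic, Lemma~\ref{lem:rigid} shows that on every fiber $d_{1/4}=0$ for $(3,3)$, $d_{2/7}=0$ for $(6)$, and $d_{2/9}=0$ for $(8)$.

In the cases that remain, all $\kappa_e$ are odd, so $D_{1/2}$ is a theta characteristic. The parity of $h^0$ of a theta characteristic is constant in flat families of reduced Gorenstein curves \cite[Theorem 1.10]{H82}. Hence
$$h^0(Z_t,D_{1/2})=1+\sum_{s<1/2}d_s$$
has constant parity. For $(6,2)^{\odd}$, this forces $d_{2/7}=d_{3/7}=0$. In each of the other cases a single number $d_s\in\{0,1\}$ is left, and the parity determines it.
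\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for the listed components]
Let $\calC\to B$ be a smoothing family over a normal base, with general fiber in a listed component. We use descending induction on the admissible level $i$, the case $i=0$ being trivial. Assume that the contraction at level $i+1$ exists, and form $\calZ\to B$ for a connected component $Y$ of $X_{>i}$. By Lemmas~\ref{lem:top} and~\ref{lem:closed}, its smooth fibers over $B^\circ$ lie in a listed component. Apply Proposition~\ref{prop:nojump} along an arc through $b$ whose other points lie in $B^\circ\setminus J_Y$. It shows that $b\notin J_Y$. By Proposition~\ref{prop:ideal}(1), the contraction at level $i$ exists, and by Theorem~\ref{thm:criterion} it satisfies (G).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for the other components]
There are two basic sources of jumping. Let $Z$ be a hyperelliptic curve, with distinct Weierstrass points $p,p'$ and a conjugate pair $p_+,p_-$.
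\begin{itemize}
\item In genus four, the canonical divisor $4p+p_++p_-$ lies in $\calH(4,1,1)$, and $D_{2/5}=2p$.
\item In genus five, the canonical divisor $6p+2p'$ lies in $\calH(6,2)^{\even}$, since $h^0(3p+p')=2$. Here $D_{2/7}=2p$.
\end{itemize}
These two components have dimensions $10$ and $11$, whereas their hyperelliptic loci have dimensions $9$ and $10$. In both cases, therefore, $h^0(Z,2p)=2$ exceeds its generic value $1$.

Let $\calH$ be an unlisted component, so that $g\ge4$. We attach smooth lower components to one of these curves $Z$ at the zeros of its differential, as in the following table. In the first four rows, $e_1,e_2,e_3$ are the nodes at $p,p_+,p_-$, with $\kappa_e=5,2,2$. In the last row, $e_1,e_2$ are the nodes at $p,p'$, with $\kappa_e=7,3$. The symbol $[\,\cdot\,]_m$ denotes a lower component through the indicated nodes, carrying marked points of total order $m$. It is rational unless stated otherwise.
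\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
positive part of $\mu$ & type of $Z$ & lower components\\\hline
$g=4$, at least two simple zeros & $(4,1,1)$ & $[e_1]_4$, $[e_2]_1$, $[e_3]_1$\\
$g=5$, at least one simple zero & $(4,1,1)$ & $[e_1,e_2]_7$, $[e_3]_1$\\
$(4,4)$, $(4,2,2)$, $(2,2,2,2)$ & $(4,1,1)$ & $[e_1]_4$, $[e_2,e_3]_4$\\
$g\ge6$ & $(4,1,1)$ & $[e_1,e_2,e_3]_{2g-2}$, of genus $g-6$\\
$(6,2)$, $(3,3,2)$ & $(6,2)^{\even}$ & $[e_1]_6$, $[e_2]_2$
\end{tabular}
\end{center}
The table covers all signatures of unlisted components, and each row satisfies \eqref{eq:degree}. The lower components can be chosen to carry differentials with the prescribed zeros and with poles of order $\kappa_e+1$ at the nodes. This is clear in genus zero. In positive genus, it holds because a meromorphic stratum of total pole order at least two is nonempty \cite{Boi15}. As the top level is connected, the global residue condition follows from the residue theorem on the lower components.

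We now use the local structure of the moduli space of multiscale differentials \cite{BCGGM}. Consider a twisted differential on a stable curve with two levels and only vertical nodes, satisfying the global residue condition, and choose any prong-matching. Then it is the central fiber of a family over a polydisc $(B,b)$ satisfying (F1) and (F2), in which $\theta_{-1}=t^\ell$ for a coordinate $t$. The fibers over $t\ne0$ are smooth, and along $\{t=0\}$ the top level sweeps out a neighborhood of $(Z,\eta_0)$ in its stratum.

Some of our lower components may be unstable, with one node and one marked point. We omit these, apply the statement above, and then restore them. To do so, we replace $t$ by a power, so that all $\kappa_e$ divide $\ell$, and we blow up the ideals $(u_e,t^{\ell/\kappa_e})$ along the corresponding marked sections. If all lower components are unstable, we start instead from the product of a chart of the stratum with a disc. In every case we obtain a smoothing family over a polydisc in which the level $-1$ is admissible.

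Form $\calZ\to B$ for $i=-1$ and $Y=Z$. All its fibers lie in the same component as $Z$, and over $\{t=0\}$ they are the top levels of the fibers of $\calC$. Hence $b\in J_Y$, while $J_Y$ does not contain $\{t=0\}$. By Proposition~\ref{prop:ideal}(2), there is no contraction at level $-1$.

It remains to arrange that the general fiber lies in $\calH$. By Lemma~\ref{lem:closed}, it does not lie in a hyperelliptic component. This suffices if some $m_k$ is odd. For the signature $(6,2)$, the general fiber has the same parity as $Z$, which is even. The other even signatures occur in the third and fourth rows, where $e_2$ is a nonseparating node with $\kappa_{e_2}=2$. The two prong-matchings at such a node give opposite spin parities \cite{CSS21}, \cite[Proposition 1.2]{Wo22}. Indeed, its vanishing cycle has even turning number, and rotating the prong-matching changes the turning number of a dual cycle by one. So both nonhyperelliptic components occur.
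\end{proof}

\section{Examples and Remarks}
\label{sec:ex-rem}

\begin{example}[The singularity depends on the direction]
\label{ex:411}
Let $(Z_a,\zeta_a)$ be a family in $\calH(4,1,1)$ over a disc, with $Z_a$ hyperelliptic only for $a=0$. Choose coordinates at the zeros $p_1,p_2,p_3$ with $\zeta_a=u_e^{\kappa_e}du_e/u_e$, where $\kappa_e=5,2,2$. Over the base with coordinates $(a,t)$, blow up the ideals $(u_1,t^2)$, $(u_2,t^5)$, and $(u_3,t^5)$. This is a family of the test configurations in \cite[Example 3.3]{CC26}. The lower level consists of three rational tails, with coordinates
$$v_1=t^2/u_1,\qquad v_2=t^5/u_2,\qquad v_3=t^5/u_3,$$
and $\eta_{-1}=-v_e^{-\kappa_e}dv_e/v_e$ on them. We compare two arcs through the origin.

Along the arc $a=0$, let $x=u_1^{-2}+\cdots$ be a hyperelliptic function on $Z_0$. Then $t^4x$ is regular near $Z_0$ and restricts to $(v_1^2,0,0)$ on the tails. So the first branch of the contracted singularity has multiplicity at most two.

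For $a\ne0$ we have $d_{2/5}=0$, and hence $d_{3/5}=1$. Thus there is a function $\phi_a=u_1^{-3}+\cdots$ in $H^0(Z_a,3p_1+p_2+p_3)$ that depends meromorphically on $a$. Take $N$ larger than its pole order at $a=0$. Along the arc $t=a^N$, the function $t^6\phi_a$ is regular near $Z_0$ and restricts to $(v_1^3,0,0)$. The local ring of the resulting singularity has no element of order two in $v_1$, since its product with $v_1^3\eta_{-1}$ would have nonzero total residue. By squaring, it has no element of order one either. So the first branch now has multiplicity three.

The first branch is intrinsically determined, as the one on which a generator of the dualizing sheaf has a pole of order six. The two singularities are therefore not isomorphic.
\end{example}

\begin{remark}[Local freeness is not enough]
The approach outlined in \cite[Remark 3.8]{CC26} asks for certain direct images to be locally free. In Example~\ref{ex:411}, the sheaves $\pi_*\calO(kNH)$ of Section~\ref{sec:criterion} are reflexive on a smooth surface, so they are locally free, and their $\Proj$ is flat. Its central fiber is generically reduced, but by Theorem~\ref{thm:criterion} it cannot be reduced. It therefore has an embedded point.
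\end{remark}

\begin{remark}[Logarithmic modifications do not help]
In the counterexamples of Section~\ref{sec:classification}, the boundary of $B$ is the smooth divisor $\{t=0\}$, so logarithmic blowups of $B$ are trivial. Finite covers do not help either, since the zero set in Proposition~\ref{prop:ideal} still has codimension at least two after pullback. The blowup in Theorem~\ref{thm:criterion} thus depends on the Brill--Noether behavior of the upper levels, and not only on the level graph.
\end{remark}

\begin{remark}[Levels below all stable components]
As in \cite[Example 3.3]{CC26}, we have allowed levels $i$ for which $X_{\le i}$ consists only of semistable chains. If these levels are excluded, then exactly two components join the list, namely $\calH(4,1,1)$ and $\calH(6,2)^{\even}$ without marked points of order zero. Indeed, for all other unlisted components, the counterexample above has a stable lower component. For these two, a top of genus $g$ now requires two zeros to merge, so it has signature $(6)$, $(5,1)$, $(4,2)$, or $(8)$. The tops of smaller genus are listed by the proof of Lemma~\ref{lem:closed}. The induction of Section~\ref{sec:classification} then applies.
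\end{remark}

\begin{remark}[Other characteristics]
The proofs in Section~\ref{sec:criterion} of the equivalence of (a) and (b), and of property (G), use only duality, base change, Stein factorization, and depth. They apply equally over a reduced strictly henselian noetherian local ring, with (F1) and (F2) read \'etale locally. In particular, the one-parameter contraction exists in positive and mixed characteristic. Theorem~\ref{thm:classification}, in contrast, uses characteristic zero in Lemmas~\ref{lem:normal} and~\ref{lem:rigid}, and we make no claim about it in other characteristics.
\end{remark}

\begin{thebibliography}{BCGGM18}

\bibitem[BB23]{BB23} L.~Battistella and S.~Bozlee, \emph{Hyperelliptic Gorenstein curves and logarithmic differentials}, arXiv:2307.03947.

\bibitem[BC23]{BC23} L.~Battistella and F.~Carocci, \emph{A smooth compactification of the space of genus two curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023), 1203--1272.

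\bibitem[BCGGM18]{BCGGM18} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018), 2347--2416.

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[Boi15]{Boi15} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015), 255--286.

\bibitem[Boz21]{Boz21} S.~Bozlee, \emph{Contractions of subcurves of families of log curves}, Comm. Algebra 49 (2021), 4616--4660.

\bibitem[BS76]{BS76} C.~B\u anic\u a and O.~St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[C26]{C26} D.~Chen, \emph{Nonvarying and varying strata of Abelian differentials}, arXiv:2612.17279.

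\bibitem[CC26]{CC26} D.~Chen and Q.~Chen, \emph{Gorenstein contractions of multiscale differentials}, Moduli 3 (2026), e4; arXiv:2405.20466.

\bibitem[CM12]{CM12} D.~Chen and M.~M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012), 2427--2479.

\bibitem[CSS21]{CSS21} M.~Costantini, A.~Sauvaget, and J.~Schmitt, \emph{Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials}, arXiv:2112.04238.

\bibitem[CY25]{CY25} D.~Chen and F.~Yu, \emph{Gorenstein singularities with $\mathbb G_m$-action and moduli spaces of holomorphic differentials}, arXiv:2507.09078.

\bibitem[H82]{H82} J.~Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982), 611--638.

\bibitem[KZ03]{KZ03} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

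\bibitem[L69]{L69} J.~Lipman, \emph{On the Jacobian ideal of the module of differentials}, Proc. Amer. Math. Soc. 21 (1969), 422--426.

\bibitem[N25]{N25} A.~Neff, \emph{Residues and Gorenstein contractions of genus one curves}, with an appendix by A.~Neff and J.~Wise, arXiv:2507.05326.

\bibitem[RSPW19]{RSPW19} D.~Ranganathan, K.~Santos-Parker, and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, I}, Geom. Topol. 23 (2019), 3315--3366.

\bibitem[Wa76]{Wa76} J.~Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. 104 (1976), 325--356.

\bibitem[Wo22]{Wo22} Y.~M.~Wong, \emph{An algorithm to compute fundamental classes of spin components of strata of differentials}, arXiv:2211.16061.

\bibitem[YZ13]{YZ13} F.~Yu and K.~Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. 7 (2013), 209--237.

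\end{thebibliography}

\end{document}
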